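# Failure of flux universality for a passive vector with pressure: an exact Navier–Stokes example

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy flux of a passive vector with pressure has been conjectured to scale like that of the advecting velocity, whatever the large-scale forcing. We prove that this does not follow from the Navier–Stokes equations, large-scale forcing and a constant energy flux. We construct exact solutions, made of a uniform mean gradient and shear waves, whose dissipation has a positive limit at vanishing viscosity and whose flux has the non-intermittent exponents $s_U(p)=p$. For any prescribed $p_*\ge1$, a passive vector in such a flow has flux exponents $s_W(p)=\min(p,\,2p_*-p)$ at all orders $p\ge1$. With stationary white forcing independent of the flow, its flux is at least as intermittent. The discrepancy is caused by the pressure.

## I. Introduction

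For linearly advected fields, anomalous scaling and its insensitivity to the forcing are understood through zero modes [1]. The passive vector with pressure [2] offers a way of carrying this picture over to the velocity, since its equation becomes the Navier–Stokes equation when the two fields coincide.

Benzi, Biferale and Toschi [3] proposed that the passive flux and the velocity flux have the same exponents for every large-scale forcing. Their evidence was a shell-model simulation, and the remark that flux moments obey homogeneous equations in which the forcing does not appear. Angheluta *et al.* [4] extended the proposal to structure functions. They supported it with direct simulations and with a family of systems interpolating between the linear and nonlinear problems. Benzi, Levant, Procaccia and Titi [5] proved that the shell-model family is continuous in the interpolation parameter, at fixed viscosity and over finite times. Ref. [6] treats two-dimensional flows in the same spirit.

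Ref. [5] also found numerically that the exponents differ when the velocity cascades a second invariant instead of energy. For a direct energy cascade we know of no published counterexample. Two recent studies are related to ours. Kumar and Weber [7] observed numerically that a passive vector concentrates while it is mixed. Ref. [8] found small-scale non-Gaussianity for a passive vector in a random linear flow. Neither compares the passive flux with the flux of a Navier–Stokes solution.

We answer two questions. First, do the equations of motion, large-scale forcing and a constant energy flux imply equal flux exponents? Second, does agreement up to some order imply agreement at all orders? Both answers are negative. Our flows are specially designed, and they do not settle the question for Kolmogorov turbulence in a periodic box.

Several ingredients are borrowed. The velocity is a sum of Kelvin waves on a linear flow [9], cascading by the strain mechanism of Batchelor [10]. The rotation of the passive polarization is the geometric phase known in optics [11]. Alternating a weak coupling with sign flips is an idea from amplitude amplification [12]. The new step is to combine these into a large-scale flow that focuses the passive field while the velocity flux stays non-intermittent.

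Section II states the problem and the result. Section III constructs the flow, Section IV computes the exponents, and Section V concludes.

## II. The model

On $\mathbb R^3$ consider

$$\partial_tU+U\cdot\nabla U=-\nabla P+\nu\Delta U+f,\qquad\nabla\cdot U=0,\tag1$$

$$\partial_tW+U\cdot\nabla W=-\nabla P_w+\nu\Delta W+g,\qquad\nabla\cdot W=0.\tag2$$

We take $U=A(t)x+u$, as in homogeneous strained turbulence. The fields $u$ and $W$ are superpositions of plane waves, and $P_w$ is determined mode by mode.

The symbol $\langle\cdot\rangle_x$ denotes the spatial mean. The symbol $\langle\cdot\rangle$ denotes the expectation followed by the mean over space and time. A random choice of the origin and of the axes makes $W$ and the increments of $U$ stationary, homogeneous and isotropic, without changing these averages.

Let an overbar denote the Gaussian filter that multiplies $e^{ik\cdot x}$ by $e^{-r^2k^2/2}$, and put $\tau(a,b)=\overline{ab}-\bar a\bar b$. The local energy flux of $V=U$ or $V=W$ across the scale $r$ is [13]

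$$\Pi_r[V]=-\partial_j\bar V_i\;\tau(U_j,V_i).\tag3$$

This is the physical-space counterpart of the shell fluxes measured in [3]. Define the exponents by $\langle|r\Pi_r[V]|^p\rangle\sim r^{s_V(p)}$. Precisely, $s_V(p)$ is the limit of $\ln\langle|r\Pi_r[V]|^p\rangle/\ln r$ as $\nu\to0$ with $r=\nu^a$ and $0<a\le1/5$. Flux universality, written $s(p)=\zeta(3p)$ in [3], is the statement

$$s_W(p)=s_U(p).\tag4$$

We also test its version in terms of the longitudinal increments $\delta_rV$, averaged over directions.

Below, $C$ and $c$ are positive constants independent of $\nu$ and $r$, and $B,B_\mu$ are Brownian motions independent of each other and of $U$.

**Theorem.** *Fix $p_*\ge1$. For every small $\nu$, Eq. (1) has a smooth solution $U=A(t)x+u$ made of independent, identically distributed cycles of length $T\asymp(\ln1/\nu)^4$. The force is a linear field plus plane waves of wavenumber at most 3. The matrix $A$, the gradient of the linear force and the total amplitude of the forcing waves are bounded independently of $\nu$. For some $r_0>0$, the following hold for $p\ge1$ and $\nu^{1/5}\le r\le r_0$.*

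*(a) As $\nu\to0$, $\nu\langle|\nabla U|^2\rangle\to\frac14$ and $\langle\Pi_r[U]\rangle=\frac14+O(r^2)+o(1)$. Moreover*

$$c\le\langle|\Pi_r[U]|^p\rangle\le CT^{2p}.$$

*(b) Let $g=\sqrt T\,\dot B\cos(x_3)\,e_2$ during the first unit of time of each cycle, and $g=0$ otherwise. The stationary solution of (2) has $\langle|W|^2\rangle\le CT$ and $\langle\Pi_r[W]\rangle=\frac14+O(r^2)+o(1)$. Moreover*

$$cT^{-1}r^{-2(p-p_*)_+}\le\langle|\Pi_r[W]|^p\rangle\le CT^{p+1}r^{-2(p-p_*)_+}.\tag5$$

*(c) Let $g=\sum_\mu\dot B_\mu g_\mu$ at all times. Here $g_1=\cos(x_3)e_2$, and the other $g_\mu$ are finitely many fixed solenoidal plane waves with wavevectors not parallel to $e_1$. Then $\langle|W|^2\rangle\le CT$, the mean flux is $\frac12\sum_\mu\langle|g_\mu|^2\rangle+O(r^2)+o(1)$, and the lower bound in (5) holds.*

*(d) In cases (b) and (c), for fixed $0<r\le1$ and $p>p_*$, as $\nu\to0$,*

$$\langle|\delta_rU|^{3p}\rangle\le CT^{3p},\qquad\langle|\delta_rU|^p|\delta_rW|^{2p}\rangle\ge c(r)\,T^{-C}\nu^{-(p-p_*)/2}.$$

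Powers of $T$ do not affect the exponents. Parts (a) and (b) therefore give

$$\boxed{s_U(p)=p,\qquad s_W(p)=\min(p,\;2p_*-p)\qquad(p\ge1).}$$

With $p_*=1$, Eq. (4) fails at every order $p>1$. Since $g=f$ admits the solution $W=U$, the passive exponents in one and the same flow depend on the passive forcing.

## III. An exact solution

### A. Waves on a linear flow

Let $A$ be traceless with $A_{12}=A_{13}=0$, and let $u=u(x_1,t)$ be perpendicular to $e_1$. Then (1) holds with $P=0$ and $f=(\dot A+A^2)x+f'$, provided

$$\partial_tu+A_{11}x_1\partial_1u+Au=\nu\partial_1^2u+f'.\tag6$$

For a complex unforced solution $\mathcal W=\sum_kw_k(t)e^{ik(t)\cdot x}$, Eq. (2) reads

$$\dot k=-A^Tk,\qquad\dot w_k=\frac{k\,(k\cdot Aw_k)}{k^2}-\nu k^2w_k-\mathbb P_k\,[\,i(u\cdot\kappa)\mathcal W\,]_k.\tag7$$

Here $\mathbb P_k$ projects perpendicularly to $k$, and $\kappa$ is the part of $k$ perpendicular to $e_1$. All modes generated from one plane wave share the same $\kappa$. The first term in $\dot w_k$ comes from the pressure. It is parallel to $k$, so it leaves $|w_k|$ unchanged.

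Write $\|\cdot\|$ for the root mean square and $|\cdot|_1$ for the sum of the moduli of the Fourier coefficients. The last term of (7) conserves $\|\mathcal W\|$. Hence

$$\frac{d}{dt}\|\mathcal W\|\le-\nu\kappa^2\|\mathcal W\|,\qquad\frac{d}{dt}|\mathcal W|_1\le\big(|u\cdot\kappa|_1-\nu\kappa^2\big)|\mathcal W|_1.\tag8$$

### B. The cycle

Let $n$ be the largest integer with $\nu9^nn^{21}\le1$. Let $\lambda$ be the power of 3 in $(n^{-8}/3,\,n^{-8}]$. Fix a smooth $\chi\ge0$, supported in $(0,1)$, with unit integral.

The flow is a sequence of moves, each lasting one unit of time, with $\chi$ evaluated at the time elapsed in the move. We keep track of a stretch $L$, a shift $s$, and an orthonormal pair $(e,d)$ perpendicular to $e_1$. Each cycle starts from $L=1$, $s=0$, $(e,d)=(e_2,e_3)$.

| Move | Flow | Effect |
|---|---|---|
| strain | $Ax=\gamma\,(x_1e_1-(d\cdot x)d)$, $\gamma=\pm\chi\ln3$ | $\dot L=\gamma L$ |
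| shift by $\Delta s$ | $Ax=\gamma x_1d$, $\gamma=\chi\,\Delta s/L^2$ | $\dot s=\gamma L^2$ |
| $R_\pm$ | $Ax=\gamma\,e_1\times x$, $\gamma=\pm\pi\chi/2$ | $(e,d)$ turns by $\pm\pi/2$ about $e_1$ |
| $V_\beta$ | $A=0$, and $u$ contains $(\beta/L)\,\chi\sin(x_1)\,d$ | $L,s,e,d$ unchanged |

For each constant $\xi$, the equation $\dot k=-A^Tk$ is solved by

$$k=\frac{\xi-s}{L}\,e_1+Ld.\tag9$$

A *flip* $Z(s_1,s_2)$ starts and ends at $L=q$, $s=0$. It consists of three parts:

- shift to $s=s_1$, strain to $L=\lambda$, apply $R_+$, and strain back to $L=q$;
- shift to $s=s_2$, strain to $L=\lambda$, apply $R_-$, and strain back to $L=q$;
- shift to $s=0$.

At the start of each cycle, draw a depth $J\in\{0,\dots,n\}$ with

$$\mathrm{Prob}(J\ge j)=3^{-(p_*-1)j},\qquad0\le j\le n.$$

The cycle has three phases.

**Rest.** $U=0$ for one unit of time.

**Focusing.** There are $n$ stages, $j=0,\dots,n-1$. Stage $j$ starts at $L=q=3^j$. Put

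$$Z=Z(-q/2,\,q/2),\qquad Z'=Z(q/2,\,3q/2),\qquad\beta=\alpha/n^2,$$

where $\sqrt2\,\alpha=\arccos(1/\sqrt3)$. If $j\ge J$, put $\beta=0$ instead. Repeat $n^2$ times the block $V_\beta,Z,V_{-\beta},Z$, and then apply $Z'$. End the stage by straining down to $L=1$ and up to $L=3q$.

Throughout this phase we also drive a velocity cascade. At each integer time $l$ a new wave is injected, with an independent uniform phase $\varphi_l$. Thus $u$ contains $\theta(x_1,t)\,m(t)$, where

$$\theta=\sum_lh_l(t)\cos\Big(\frac{L(l)}{L(t)}x_1+\varphi_l\Big),\qquad\dot h_l=-\nu\frac{L(l)^2}{L(t)^2}h_l+\chi(t-l),\qquad\dot m=-Am,$$

with $h_l(l)=0$ and $m=e_2$ initially.

During $R_\pm$, the vectors $m$ and $e$ turn in opposite senses, so their relative angle changes by $\pi$. Therefore

$$m=\pm e\quad\text{outside the moves }R_\pm.\tag{10}$$

Eq. (6) then holds with a force $f'$ made of the wave being injected and the wave driving $V_\beta$. Their wavenumbers lie in $[1/3,3]$. Also $0\le h_l\le1$, so $|\theta|_1\le T$.

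**Clearing.**

1. Strain down until $L\le\lambda\nu$, and wait one unit. Every wave of $\theta$ now has wavenumber at least $1/\nu$, so afterwards $h_l\le e^{-1/\nu}$.
2. Strain up until $L\ge1/\nu$. During the move that starts at $L=L(l)$, cancel the remainder of wave $l$ by a force proportional to $\chi$. This force has amplitude $O(e^{-1/\nu})$ and wavenumber at most 1. Now $u=0$. Wait one unit, and return to $L=1$.
3. Apply $Ax=\chi\ln3\,(2x_1e_1-x_2e_2-x_3e_3)$ repeatedly, until every $\kappa$ has been multiplied by at least $\nu^{-6}$.

A flip at stage $j$ lasts about $4(j+\log_3(1/\lambda))$ units, and clearing lasts $O(n)$ units. Hence $T\asymp n^4$, independently of $J$. Shifts occur only at $L=q\ge1$, with $|\Delta s|\le3q/2$. So $A$ and $\dot A$ are bounded, and $f$ has the stated form.

### C. Focusing of the passive field

Let $\mathcal W_1$ be the unforced solution equal to $e^{ix_3}e_2$ at the end of the rest phase, and let $W_1=\mathrm{Re}\,\mathcal W_1$. Its transverse wavevector is $\kappa=Ld$. Put $y=x_1/L$ and

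$$F_j(y)=3^{-j/2}\sum_{\xi\in\mathbb Z,\ |\xi|<3^j/2}e^{i\xi y}.$$

This function has unit mean square, and a peak of height $3^{j/2}$ and width $3^{-j}$.

**Lemma 1.** *Let $1\le j\le J$. During the strain that ends stage $j-1$,*

$$\|W_1-F_j(y)\cos(Lx_3)\,e_2\|\le C/n\tag{11}$$

*for every choice of the phases $\varphi_l$.*

*Proof.* We first omit viscosity and $\theta$. Write the amplitude of the mode (9) as $w=a\,e+b\,\hat k\times e$, where $\hat k=k/|k|$.

*Flips.* Under strains and shifts, $k$ stays in a fixed plane normal to $e$, and $\dot w$ is parallel to $k$. So $a$ and $b$ are constant.

Under $R_\pm$, the basis $(e,\hat k\times e,\hat k)$ rotates with angular velocity $\gamma e_1$, while $\dot w$ is still parallel to $k$. This gives

$$\dot a=\gamma\hat k_1b,\qquad\dot b=-\gamma\hat k_1a.$$

At $L=\lambda$,

$$\hat k_1=\frac{\xi-s}{\sqrt{(\xi-s)^2+\lambda^4}}.$$

In our flips $\xi$ is an integer and $s_1,s_2$ are half-odd integers, so $\hat k_1=\mathrm{sgn}(\xi-s)+O(\lambda^4)$. The flip $Z(s_1,s_2)$ therefore rotates $(a,b)$ by the angle

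$$\frac\pi2\big[\mathrm{sgn}(\xi-s_1)-\mathrm{sgn}(\xi-s_2)\big]+O(\lambda^4).$$

Up to an error $O(\lambda^4)$, it changes the sign of the modes with $s_1<\xi<s_2$ and leaves the others alone. We denote these ideal sign changes by $Z$ and $Z'$ as well.

*Waves.* Between flips, consider fields $F(y)e^{iLx_3}e_2$. The move $V_\beta$ at $L=q$ produces no pressure on such a field. It maps $F$ to $e^{\beta M}F$, where $M$ is multiplication by

$$-i\sin qy=\tfrac12(e^{-iqy}-e^{iqy}).$$

One block therefore acts as

$$Ze^{-\beta M}Ze^{\beta M}=e^{\beta G}+O(\beta^2),\qquad G=M-ZMZ,$$

in operator norm.

*One stage.* Let $F$ have frequencies in $|\xi|<q/2$, and put $F^\perp=(e^{-iqy}-e^{iqy})F/\sqrt2$. Then $ZF=-F$ and $ZF^\perp=F^\perp$. It follows that

$$GF=2MF=\sqrt2\,F^\perp,\qquad GF^\perp=(1-Z)MF^\perp=-\sqrt2\,F.$$

By the choice of $\alpha$,

$$e^{\alpha G}F=3^{-1/2}(1+e^{-iqy}-e^{iqy})F.$$

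The flip $Z'$ reverses the last sign. With $q=3^j$, the ideal stage thus maps $F_j$ to $3^{-1/2}(1+2\cos qy)F_j=F_{j+1}$. Initially $F=F_0=1$.

*Errors.* By (8) the true evolution is a contraction, so errors add. It suffices to evaluate each block on its ideal input, a trigonometric polynomial of degree less than $3q/2$ and unit norm.

Within a block, this input is multiplied at most twice by $e^{\pm\beta M}$, and flips preserve $|F_\xi|$. Hence $\|\partial_y^2F\|\le Cq^2$ throughout. Along the evolution without viscosity and $\theta$, Eq. (9) then gives $\|\Delta\mathcal W\|\le C9^n\lambda^{-2}$.

By (10), $\theta$ enters (7) only during $R_\pm$, where $|\theta\,m\cdot\kappa|\le T\lambda$. A block lasts $O(n)$ units and contains four such moves. By Duhamel's formula its error is at most

$$C\big(\beta^2+\lambda^4+T\lambda+n\nu9^n\lambda^{-2}\big)\le Cn^{-4}.$$

The same bound covers $Z'$ and the strain that ends a stage. There are $O(n^3)$ such pieces, which proves (11). ∎

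### D. The stationary state

**Lemma 2.** *Consider the response to a plane wave injected at any time with $|\kappa|\ge c$. After a delay of at most $2T$, both norms in (8) decay at a rate of at least $c\nu^{-3}$.*

*Proof.* Outside step 3 of clearing, $\kappa\cdot e$ is constant and $\kappa\cdot d$ is proportional to $L$. We have $\nu^2\le L\le\nu^{-2}$, and $L=1$ just before and just after step 3. So at the end of the first complete step 3, $|\kappa|\ge c\nu^{-4}$. From then on $|\kappa|\ge c\nu^{-2}$. Since $|u|_1\le CT$, the claim follows from (8). ∎

In cases (b) and (c), the stationary $W$ is therefore the convergent Itô integral of these responses over the past. The Itô isometry gives $\langle|W|^2\rangle\le CT$.

After the rest phase of any cycle we can write

$$W=\eta W_1+W'.\tag{12}$$

Here $\eta$ is the Gaussian amplitude injected into $\cos(x_3)e_2$ during that rest phase. It is independent of $U$ and $W'$. Its variance is of order $T$ in case (b) and of order 1 in case (c).

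## IV. An exact computation of the scaling exponents

For the Gaussian filter, $\tau(x_l,V)=r^2\partial_l\bar V$. Hence

$$\Pi_r[W]=-r^2A_{jl}\,\partial_j\bar W\cdot\partial_l\bar W-\partial_j\bar W_i\,\tau(u_j,W_i).\tag{13}$$

We also use $\|r\nabla\bar V\|\le\|V\|$.

### A. The velocity flux and the mean fluxes

In every move, $u_1=0$ and $A_{ij}\tau(u_j,u_i)=0$. Indeed, $Au=0$ in every move other than $R_\pm$, and in $R_\pm$ the matrix $A$ is antisymmetric. Expanding (3) gives

$$\Pi_r[U]=-r^2A_{11}|\partial_1\bar u|^2+r^2(b_0+b_1\cdot\partial_1\bar u),$$

where $b_0(t)$ and $b_1(t)$ are bounded. Since $r|\partial_1\bar u|\le|u|_1\le CT$, we obtain the pointwise bound $|\Pi_r[U]|\le CT^2$.

Filter (6), multiply by $\bar u$ and average. The result is

$$\langle\Pi_r[U]\rangle=\langle\bar u\cdot\bar f'\rangle-\nu\langle|\partial_1\bar u|^2\rangle+O(r^2).$$

The viscous term is at most $C\nu r^{-2}T^2=o(1)$.

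Distinct waves of $\theta$ are uncorrelated. Each receives the work $\frac14+O(r^2)+O(\nu)$, and there are $T-O(n)$ of them per cycle. The work done in a move $V_\beta$ is $O(\nu)$, and the work done in clearing is exponentially small. So $\langle\Pi_r[U]\rangle=\frac14+O(r^2)+o(1)$.

The unfiltered balance gives $\nu\langle|\nabla U|^2\rangle\to\frac14$. Jensen's inequality gives the lower bound on the moments. This proves (a).

Likewise, $\langle\Pi_r[W]\rangle$ equals the filtered injection rate minus $\nu\langle|\nabla\bar W|^2\rangle$. The last term is at most $C\nu r^{-2}T=o(1)$. This gives the mean fluxes in (b) and (c). By Jensen's inequality, it also gives the lower bound in (5) for $p\le p_*$.

### B. Lower bound for $p>p_*$

By (12), $\Pi_r[W]$ is a quadratic polynomial in $\eta$ with leading coefficient $\Pi_r[W_1]$. All norms on quadratic polynomials are equivalent, so

$$\mathbb E_\eta|\Pi_r[W]|^p\ge c\,|\Pi_r[W_1]|^p.\tag{14}$$

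Fix a small constant $\delta>0$, and let $j$ be the largest integer with $3^jr^2\le\delta$. Then $j\le n$, because $r\ge\nu^{1/5}$. The event $J\ge j$ has probability at least $r^{2(p_*-1)}$.

On this event, consider the final upward strain of stage $j-1$. For $r\le r_0$ it contains a move throughout which $1\le rL\le9$. In this move $\gamma\ge0$, $u$ is parallel to $e_2$, and $W_1$ does not depend on $x_2$. So (13) reduces to

$$\Pi_r[W_1]=\gamma r^2\big(|\partial_3\bar W_1|^2-|\partial_1\bar W_1|^2\big).$$

Let $W_*=F_j(y)\cos(Lx_3)e_2$. Let $\Omega$ be the set where $y$ is within $3^{-j}$ of a multiple of $2\pi$. Its volume fraction is $3^{-j}/\pi$.

All modes of $W_*$ satisfy $r|\xi|/L\le\delta/2$. Thus $r^2\|\partial_1\bar W_*\|^2\le\delta^2/4$. On $\Omega$, every term of $F_j$ has $\cos\xi y\ge\cos\frac12$, so the filtered profile is at least $c3^{j/2}$. Hence

$$r^2\langle1_\Omega|\partial_3\bar W_*|^2\rangle_x\ge c,$$

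with $c$ independent of $\delta$.

Choose $\delta$ small compared with this constant. By Lemma 1, replacing $W_*$ by $W_1$ changes both quadratic terms by $O(1/n)$. Therefore $\langle1_\Omega\Pi_r[W_1]\rangle_x\ge c\gamma$. Hölder's inequality gives

$$\langle|\Pi_r[W_1]|^p\rangle_x\ge c\,\gamma^p\,3^{j(p-1)}\ge c\,\gamma^p\,r^{-2(p-1)}.$$

Integrate over the move, divide by $T$, and multiply by the probability of $J\ge j$. With (14),

$$\langle|\Pi_r[W]|^p\rangle\ge cT^{-1}r^{-2(p-p_*)}.$$

This completes the proof of (c) and of the lower bound in (b).

### C. Upper bound

We consider case (b). The flux vanishes during the rest phase. We first bound the flux of $W_1$ up to the end of step 2 of clearing.

Expand $\mathcal W_1$ in the Duhamel series in $\theta$, and split each factor $\theta$ into single complex waves. The total weight of the series is at most

$$\exp\int|\theta\,m\cdot\kappa|_1\,dt\le\exp(Cn^3T\lambda)\le C.$$

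Each term has wavevectors (9) with $\xi$ replaced by $\xi+\sigma$. Here $\xi\in\mathbb Z$, and the real offset $\sigma$ is the sum of the inserted frequencies. Its amplitudes satisfy

$$\sum_\xi|w_\xi|^2\le1,\qquad\sum_\xi\xi^2|w_\xi|^2\le C9^J.\tag{15}$$

To prove the second bound, note that only the moves $V_{\pm\beta}$ couple different $\xi$. The commutator of $\xi$ with $\sin qy$ has norm $q$, so each such move increases $(\sum\xi^2|w_\xi|^2)^{1/2}$ by at most $\beta q$. These increments sum to at most $2\alpha\sum_{j<J}3^j$.

The Cauchy–Schwarz inequality now gives two estimates. The first follows from (15):

$$\sum_\xi|w_\xi|\le C3^{J/2}.$$

The second uses the spacing $1/L$ of the wavenumbers $k_1$:

$$\Big(\sum_\xi(1+r|k|)\,e^{-r^2k^2/2}|w_\xi|\Big)^2\le Ce^{-r^2L^2/2}\Big(1+\frac Lr\Big)\le\frac C{r^2}.$$

Put $\Lambda=\min(3^{J/2},\,1/r)$. It follows that $\bar{\mathcal W}_1$ and $r\nabla\bar{\mathcal W}_1$ have supremum at most $C\Lambda$ and root mean square at most $C$.

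The function $v=u\cdot\kappa$ vanishes outside the moves $V_{\pm\beta}$ and $R_\pm$, and satisfies $|v|_1\le C$ during them. Multiplication by one wave of $v$ only changes $\sigma$. So $\tau(v,W_1)$ obeys the same two bounds.

The last term of (13) equals $-\mathrm{Re}(i\bar{\mathcal W}_1)\cdot\tau(v,W_1)$. Thus $\Pi_r[W_1]$ is a sum of products of two factors, each obeying these bounds. Consequently

$$\langle|\Pi_r[W_1]|\rangle_x\le C,\qquad\sup|\Pi_r[W_1]|\le C\Lambda^2,$$

and hence $\langle|\Pi_r[W_1]|^p\rangle_x\le C\Lambda^{2(p-1)}$. Averaging over the depth gives

$$\mathbb E\,\Lambda^{2(p-1)}\le\sum_{0\le j\le1+2\log_3(1/r)}3^{(p-p_*)j}\le Cn\,r^{-2(p-p_*)_+}.$$

During the wait in step 2 of clearing, $u=0$ and $|\kappa|\ge1/\nu$. By (8), this wait reduces $|\mathcal W_1|_1$ to at most $C3^{n/2}e^{-1/\nu}$. In step 3 the norm does not grow, and afterwards it decays as in Lemma 2.

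So $W_1$ in step 3, and the remnant $W'$ of all earlier cycles, contribute to the flux moments only terms exponentially small in $1/\nu$. Finally $\mathbb E|\eta|^{2p}\le CT^p$, which proves the upper bound in (5).

### D. Increments

The first bound in (d) follows from $|\delta_rU|\le Cr+2|u|_1\le CT$.

For the second, take the event $J=n$ and the move from $L=1$ to $L=3$ at the end of the last stage. Define $W_*$ and $\Omega$ as in Section IV B, with $j=n$. Restrict the direction $\hat r$ to the set where $\hat r_1^2-\hat r_3^2\ge\frac14$ and $|\hat r_2|\ge\frac14$, which has positive measure.

For $x\in\Omega$, the value of $|F_n|$ is at least $c3^{n/2}$ at $x$ and at most $C3^{-n/2}/r$ at $x+r\hat r$. Hence $\langle1_\Omega|\delta_rW_*|^2\rangle_x\ge c$ for small $\nu$.

Next, $\delta_rU$ equals $\gamma r(\hat r_1^2-\hat r_3^2)$ plus a symmetric random variable, since the phases $\varphi_l$ are uniform. So $X=\min(|\delta_rU|,\gamma r/4)$ has expectation at least $\gamma r/8$ at every point. Lemma 1 holds for all phases, and therefore

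$$\mathbb E\langle1_\Omega X|\delta_rW_1|^2\rangle_x\ge c\gamma r-C\gamma r/n\ge c\gamma r.$$

Apply Hölder's inequality, and use the argument of (14) for the quadratic polynomial $|\delta_rU|\,(\delta_rW)^2$. Including the probability of $J=n$ and the time average, we get

$$\langle|\delta_rU|^p|\delta_rW|^{2p}\rangle\ge cT^{-1}r^p\,3^{n(p-p_*)}.$$

Since $3^n\ge c\,\nu^{-1/2}n^{-21/2}$, this proves (d) and completes the proof of the theorem. ∎

### E. The role of the pressure

Remove the pressure and the constraint from (2), keeping the same flow and the forcing (b). The field is then a passive scalar times $e_2$. The maximum principle gives $|\mathcal W_1|\le1$, so the argument of Section IV C applies with $\Lambda=1$. The mean flux is unchanged.

The flux exponents of this pressureless field are thus $s(p)=p$, equal to those of the velocity. In this flow the whole anomaly comes from the pressure.

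## V. Conclusions

We have established three facts.

(i) There are exact Navier–Stokes solutions, forced only at large scales and carrying a constant energy flux, for which the passive vector flux and the velocity flux have different exponents. The homogeneous inertial-range equations invoked in [3] therefore cannot determine the exponents by themselves.

(ii) The exponents can agree on any prescribed range $1\le p\le p_*$ and differ at every higher order. Agreement at finitely many orders, as observed in [3,4], does not imply equality at all orders.

(iii) The pressure can change passive exponents at leading order. The closure of [3] replaces the vector anomalies by scalar ones, and no general principle justifies that replacement.

The example has limits. The velocity has a uniform mean gradient, and its energy transfer is carried by the mean strain. Its increments do not follow Kolmogorov scaling, which is why we tested both forms of the conjecture. The forcing protocol depends on $\nu$, although its amplitudes and wavenumbers are bounded uniformly.

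The theorem does not contradict the simulations of [3,4], and it leaves Eq. (4) open for the Sabra model and for Kolmogorov turbulence in a periodic box. It shows that a proof in those settings needs some property of the cascade beyond constancy of the flux. A natural next question is whether the focusing found here occurs spontaneously in such turbulence with a probability that is a power of the scale, as it does by construction in our flows.
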